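# Nonexistence and uncomputability of the limit equilibrium payoff set in irreducible stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether the equilibrium payoff set of an irreducible stochastic game converges as the discount factor goes to one. Convergence is known for all repeated games with public monitoring, and for irreducible stochastic games under a full-dimensionality condition. We show that this condition cannot be dropped. Convergence fails in a game with two players, four states and positive transition probabilities, even with public randomization or a mediator. With three players it fails under perfect monitoring. We also show that, even when the limit exists, no algorithm can approximate it. Finally, with public randomization, the limit always exists if transitions are irreducible and independent of actions.

**Keywords:** Full dimensionality, irreducibility, limit payoff set, perfect public equilibrium, stochastic games, undecidability

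**JEL Classification Numbers:** C72, C73

## 1. Introduction

This paper concerns the existence of a limit equilibrium payoff set in stochastic games. Folk theorems, and comparative statics for patient players, are statements about this set. They presume that the equilibrium payoffs settle down as the discount factor $\delta$ approaches one.

For repeated games with public monitoring, the presumption is correct. Fudenberg and Levine (1994) characterize the limit set of perfect public equilibrium (PPE) payoffs under a full-dimensionality condition. Fudenberg, Levine and Takahashi (2007, henceforth FLT) remove the condition, so that the limit exists, and is given by an algorithm, for every stage game. For stochastic games, Hörner, Sugaya, Takahashi and Vieille (2011, henceforth HSTV) extend the first of these results. Their theorem covers irreducible games, in which no action has a permanent effect on the state, but it again requires full dimensionality.

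This leaves the question of whether the theorem of FLT holds for irreducible stochastic games. There is good reason to expect that it does. A patient player cares little about a state whose effects die out quickly, and the known examples of divergence rely on absorbing states.

Our first main result shows that it does not. We construct a two-player game with four states in which every transition probability is as close to $1/4$ as one likes. For one set of discount factors the equilibrium payoff is unique and close to zero. For another, player 2 can obtain nearly $1/2$. Both sets have positive density at $\delta=1$. Uniqueness holds for all Nash equilibria, even with public randomization or a mediator. A three-player version has perfect monitoring.

Our second main result shows that assuming the existence of the limit does not restore an algorithm. We give a family of games with positive transitions and perfect monitoring in which the limit always exists. It is either a point or a segment of length $1/2$, and it is undecidable which.

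Two ideas drive these results. The first is that a short-lived state can postpone a payment by one period. Such a delay perturbs the stage payoffs by a term of order $1-\delta$. This has no effect on limit feasible payoffs, but over a player's lifetime it adds up to as much as the gain from one deviation. The second idea is to hold a player's lifetime surplus at that same order. Cooperation then requires a cycle whose ideal length is the half-life of discounting. If the half-life is not an integer, the length must be randomized, and the cost of this randomization decides whether cooperation is possible.

**Related Literature**

Renault and Ziliotto (2020a) is the closest work. They prove that stationary equilibrium payoffs always converge, and they give the first stochastic games in which the whole equilibrium payoff set diverges. We borrow from them the use of the equation $\delta^n=1/2$ and of participation constraints that leave no slack. Their games have absorbing states, their exceptional discount factors form a countable set, and, as they note, their examples are not robust to extensive-form correlation. Our two-player example has none of these limitations, although, unlike one of theirs, it depends on exact payoff values. Renault and Ziliotto (2020b) obtain divergence that survives correlation by hiding the state from the players. Our states are observed.

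On the positive side, Dutta (1995), Fudenberg and Yamamoto (2011) and HSTV prove folk theorems for stochastic games, and Hörner, Takahashi and Vieille (2014) give a dual description of the limit set. These convergence results use full dimensionality or a related condition on payoffs. We know of no earlier answer for irreducible games in general.

Complexity appears in other parts of the literature. Abreu, Brooks and Sannikov (2020) show that, at a fixed discount factor, the equilibrium payoff set can have infinitely many extreme points. Ummels and Wojtczak (2011) use two-counter machines to prove undecidability for Nash equilibria of undiscounted games with terminal states. We also use such machines, coded by piecewise affine maps in the manner of Koiran, Cosnard and Garzon (1994). In our games the machine is stored entirely in promised payoffs, since the state has no memory.

Section 2 presents the model, and Section 3 shows how states implement lagged payoffs. Section 4 proves nonconvergence, and Section 5 treats uncomputability. Section 6 considers action-independent transitions. Section 7 concludes.

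## 2. Model

A stochastic game has finite sets of players $I$, states $S$, actions $A_i$ and public signals $Y$. In each period the players observe the state $s$ and choose a profile $a\in A=\prod_i A_i$. Player $i$ receives $u_i(a,s)$. The next state and a public signal are drawn from $q(\cdot,\cdot\mid s,a)\in\Delta(S\times Y)$. A player observes the states, the signals and his own actions. Monitoring is *perfect* if the signal is the action profile.

We write $\lambda=1-\delta$ throughout. Player $i$ maximizes
$$U_i=\lambda\,\mathbb E\sum_{k\ge1}\delta^{k-1}u_i(a^k,s^k).$$

The game is *irreducible* if every pure Markov strategy profile induces an irreducible chain on $S$. It has *positive transitions* if every state follows every pair $(s,a)$ with positive probability, which is a stronger property.

A PPE is a profile of strategies that depend only on the public history and form a Nash equilibrium after every such history (Fudenberg, Levine and Maskin, 1994). Under perfect monitoring it is a subgame-perfect equilibrium. For an initial state $s$, we consider four payoff sets:
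$$E^\delta(s)\subseteq E^\delta_{PR}(s)\subseteq E^\delta_{NE}(s)\subseteq E^\delta_{CE}(s).$$

- $E^\delta(s)$ is the set of PPE payoffs.
- $E^\delta_{PR}(s)$ is the set of PPE payoffs when each period begins with a public lottery.
- $E^\delta_{NE}(s)$ is the set of Nash equilibrium payoffs with such lotteries. Private strategies are allowed.
- $E^\delta_{CE}(s)$ is the set of extensive-form correlated equilibrium payoffs. Here each period begins with private messages from a mediator, who knows the public history and her earlier messages.

Convergence of sets refers to the Hausdorff distance.

## 3. Lagged Payoffs

In this section we reduce our task to designing repeated games whose stage payoffs depend on $\delta$.

A *lagged game* consists of finite action sets, a public signal $y(a)$ that is a deterministic function of the action profile, and *effective payoffs*
$$v_i(a)=f_i(a)+\lambda\,\varphi_i(y(a)),$$
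where $f_i$ and $\varphi_i$ do not depend on $\delta$. One can think of player $i$ as receiving $f_i+\varphi_i$ today and repaying $\varphi_i$ tomorrow.

We implement a lagged game as follows. Let $J$ be the set of players with $\varphi_i\not\equiv0$, let $S=\{0,1\}^J$, and fix $H>2\max_{i,y}|\varphi_i(y)|$. Given the action profile $a$, the coordinates of the next state are independent, and coordinate $i$ equals $1$ with probability
$$\frac12+\frac{\varphi_i(y(a))}{H}.$$
Stage payoffs are
$$u_i(a,s)=f_i(a)+\varphi_i(y(a))-H\left(s_i-\tfrac12\right),$$
where the last term is absent if $i\notin J$. This stochastic game does not depend on $\delta$ and has positive transitions. For large $H$, the transitions are nearly uniform.

Define the *effective total* of player $i$ by $V_i=\mathbb E\sum_{k\ge1}\delta^{k-1}v_i(a^k)$.

**Lemma 1.** *For every strategy profile and initial state $s$, we have $U_i=\lambda V_i-\lambda H(s_i-\frac12)$, where the last term is absent if $i\notin J$.*

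*Proof.* Given everything up to and including $a^k$, the expectation of $H(s_i^{k+1}-\frac12)$ is $\varphi_i(y(a^k))$. Hence, in the discounted sum of the $u_i$, the term $\varphi_i(y(a^k))$ has total coefficient $\delta^{k-1}-\delta^k=\lambda\delta^{k-1}$. Only the state term of the first period remains. ∎

This is the familiar telescoping of a potential (see, e.g., Ng, Harada and Russell, 1999). It applies after every history, so all equilibrium conditions can be checked with effective totals. Strategies may still condition on states, but states reveal nothing about actions beyond $y(a)$.

## 4. Nonexistence of the Limit

### 4.1 Main Result

Let
$$\nu(\delta)=\frac{\log 2}{\log(1/\delta)}$$
be the half-life of discounting, so that $\delta^{\nu}=1/2$. Let $\beta(\delta)\in[0,1)$ be its fractional part.

**Theorem 1.** *There are two stochastic games with four states and positive transitions: $\Gamma_2$, with two players, and $\Gamma_3$, with three players and perfect monitoring. There are also constants $\bar\delta<1$ and $C$ such that the following hold in both games, for all $\delta>\bar\delta$ and all $s$.*

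*(i) If $\beta(\delta)\in[\frac14,\frac34]$, then $E^\delta_{NE}(s)$ is a single point within $C(1-\delta)$ of the origin. In $\Gamma_2$, the same is true of $E^\delta_{CE}(s)$.*

*(ii) If $\beta(\delta)\in[0,\frac1{10}]$, then $E^\delta_{PR}(s)$ contains a point that gives player 2 at least $\frac12-C(1-\delta)$. If $\beta(\delta)=0$, then so does $E^\delta(s)$.*

*In particular, none of $E^\delta(s)$, $E^\delta_{PR}(s)$ and $E^\delta_{NE}(s)$ converges in either game, and $E^\delta_{CE}(s)$ does not converge in $\Gamma_2$.*

The discount factors in (i) and (ii) have densities $1/2$ and $1/10$ at $\delta=1$. With public randomization, therefore, convergence cannot be restored by ignoring a negligible set of discount factors. There is no conflict with HSTV: player 1's equilibrium payoffs tend to zero, so full dimensionality fails.

### 4.2 The Games

For the rest of this section, assume $\delta\ge7/8$ and put
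$$g=\frac{1+\delta}{2}\log2,\qquad \varepsilon=\frac{\lambda}{\delta}.$$

Both games are built on the following table of effective payoffs. Player 1 chooses a row, where $\alpha\in\{0,2\}$, and player 2 chooses a column.

| | $Q$ | $R$ | $W$ |
|---|---|---|---|
| $Q$ | $0,\ 0$ | $0,\ -1$ | $0,\ -1$ |
| $G$ | $-2\lambda,\ 1$ | $-2\lambda,\ -1$ | $-2\lambda,\ -1$ |
| $D$ | $-1,\ 0$ | $2\delta,\ -1$ | $2\delta,\ -1$ |
| $R$ | $-1,\ 1$ | $\lambda,\ g$ | $-1,\ -1$ |
| $W_\alpha$ | $-1,\ \alpha$ | $-1,\ -1$ | $2\lambda,\ \lambda(\alpha-1)$ |

The letters stand for quit, give, defect, repay and wait. We call $R$ and $W$ (or $W_\alpha$) *tasks*. The two players *match* if they choose the same task.

**The game $\Gamma_2$.** The row and the column are publicly observed. A player who chooses a task also secretly chooses to *work* or to *shirk*. The table is adjusted in two ways.

- A shirker gains $1/2$, unless the players match and his opponent works.
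- A player whose opponent shirks loses $3$, unless he himself plays $Q$.

**The game $\Gamma_3$.** There is no shirking, and all actions are observed. Player 3 chooses $Q$, $R$ or $W$. He gets $0$ if he chooses $Q$, or if the others match at the task he has chosen. Otherwise he gets $-1$. The table is adjusted in one way: player 1 loses $3$ if player 3 plays $Q$ and neither of the other two does.

Every entry of the table is affine in $\lambda$, and the adjustments are constants. Hence both games are lagged games with $J=\{1,2\}$, and we implement them with four states as in Section 3. Each player can guarantee a nonnegative effective total by playing $Q$. It is a PPE, with effective totals $0$, for everyone to play $Q$ forever.

Let $n$ be the integer part of $\nu$. Define $\theta\in[0,1)$ and $T$ by
$$(1-\theta)\delta^n+\theta\delta^{n+1}=\tfrac12,\qquad T=n+\theta. \tag{1}$$
We will show that equilibria with nonzero effective totals exist if and only if $\lambda T\le g$.

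Here is the idea. Player 1's effective total is at most $2$, and during a task he can obtain $2\delta$ by defecting. His shortfall from $2$, measured in units of $\lambda$, must therefore stay below $2$. Under $W$ the shortfall grows by the factor $1/\delta$ per period. Player 2's promised payoff must also grow, by at least $\varepsilon$ per period, because the amount $\alpha$ that benefits him is also what he can take by quitting. This is back-loading of the kind found in Thomas and Worrall (1994).

The task $R$ pays player 2 the amount $g$ and roughly halves player 1's shortfall. A cycle of waiting and repaying thus lasts about $\nu$ periods. Rounding by a lottery raises its mean length to $T$, and repayment is possible exactly when $\lambda T\le g$. If it is possible, player 1's surplus can be spent on a long sequence of gifts to player 2.

### 4.3 Uniqueness

The next lemma collects the restrictions that every equilibrium satisfies. Shirking in $\Gamma_2$, and player 3 in $\Gamma_3$, serve only to rule out miscoordination in its proof.

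The lemma assigns to each period a random *type* $R$, $W$ or $O$ (for "other"). A *node* $h$ is a finite sequence of types that has positive probability. If $h$ has length $k$, let $z(h)$ and $x(h)$ be the expected effective totals of players 1 and 2 from period $k$ on, given $h$. Player 1's *shortfall* is
$$\rho(h)=\frac{2-z(h)}{\lambda}.$$
Let $\bar x(h)$ and $\bar\rho(h)$ be the expectations, given $h$, of $x$ and $\rho$ at the next node. We write $v^+=\max\{v,0\}$.

**Lemma 2.** *Fix a correlated equilibrium of $\Gamma_2$, or a Nash equilibrium of $\Gamma_3$ with public randomization. Types can be assigned so that $\rho\ge0$ at every node, and the following hold according to the last type of the node.*

*(W) $\ \rho\ge\delta\bar\rho$, $\ \delta\bar\rho\le2$, and $\ 0\le x\le\bar x-\varepsilon$.*

*(R) $\ \rho\ge1+\delta\bar\rho$, $\ \delta\bar\rho\le1$, and $\ 1\le x=g+\delta\bar x$.*

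*(O) The current effective payoffs satisfy $v_1\le-2\lambda v_2^+$ almost surely. Moreover, $w=\mathbb E[v_2^+\mid h]$ lies in $[0,2]$, $\ \rho\ge2+2w+\delta\bar\rho$, and $\ x\le w+\delta\bar x$.*

*Proof.* See Appendix A.1. ∎

**Proposition 1.** *If $\lambda T>g$, then all effective totals are zero in every equilibrium covered by Lemma 2.*

The proof bounds player 2's promise by a concave function of player 1's shortfall. Concavity is what makes the bound immune to lotteries and messages.

*Proof.* **Step 1: a concave function.** For $r\ge0$ and $j=0,\dots,n+1$, define
$$L_j(r)=\frac{r}{2\delta^j}-1-j\varepsilon,\qquad \Psi(r)=\min_jL_j(r).$$
The lines $L_j$ and $L_{j+1}$ cross at $r=2\delta^j$. Hence $\Psi$ is increasing and concave, satisfies $\Psi(2\delta^j)=-j\varepsilon$, is affine between these points, and equals $L_0$ on $[2,\infty)$.

By (1), $1/\delta=(1-\theta)2\delta^{n-1}+\theta\,2\delta^n$. Therefore
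$$\delta\Psi(1/\delta)=-\lambda(T-1). \tag{2}$$
If $\delta r\le2$, then $\Psi(\delta r)=L_j(\delta r)=L_{j-1}(r)-\varepsilon$ for some $j\ge1$. Therefore
$$\Psi(r)\le\Psi(\delta r)+\varepsilon\qquad\text{whenever }\delta r\le2. \tag{3}$$

Since $g-\lambda(T-1)<\lambda$, we can choose $c\in[\frac34,1)$ such that
$$K:=g-c\lambda(T-1)<\lambda .$$
Define $e(h)=x(h)-c\Psi(\rho(h))$ and $M=\sup_he(h)$. The supremum is finite because $x$ is bounded and $\rho\ge0$. By Jensen's inequality, at every node,
$$\bar x\le M+c\Psi(\bar\rho). \tag{4}$$

**Step 2: bounds on $e$.** At a node of type $W$, Lemma 2, (4) and (3) give
$$e\le M+c\Psi(\bar\rho)-\varepsilon-c\Psi(\delta\bar\rho)\le M-(1-c)\varepsilon. \tag{5}$$

At a node of type $R$, we have $\bar\rho\le1/\delta$ and
$$e\le g+\delta M+c\left[\delta\Psi(\bar\rho)-\Psi(1+\delta\bar\rho)\right].$$
The function $r\mapsto\delta\Psi(r)-\Psi(1+\delta r)$ is nondecreasing on $[0,1/\delta]$, because $\Psi$ is concave and $r\le1+\delta r$ there. Evaluating it at $1/\delta$, and using (2) and $\Psi(2)=0$, we obtain
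$$e\le\delta M+K. \tag{6}$$

At a node of type $O$, we use $\Psi\le L_0$, with equality on $[2,\infty)$:
$$e\le w+\delta M+c\delta L_0(\bar\rho)-cL_0(2+2w+\delta\bar\rho)=\delta M+(1-c)w-c\delta\le\delta M-\tfrac18. \tag{7}$$
The last inequality follows from $w\le2$, $c\ge3/4$ and $\delta\ge7/8$.

**Step 3: no task is performed.** By (5), $M$ is also the supremum of $e$ over nodes of types $R$ and $O$. So (6) and (7) give $\lambda M\le\max\{K,-\frac18\}<\lambda$, that is, $M<1$.

At a node of type $R$, (4) and (2) would imply
$$1\le g+\delta\bar x\le g+\delta M+c\delta\Psi(1/\delta)=\delta M+K<1.$$
Hence there is no such node, and (7) yields $M<0$.

At a node of type $W$, (4), (3) and $\Psi(\delta\bar\rho)\le\Psi(2)=0$ would imply
$$0\le\bar x-\varepsilon\le M+c\Psi(\delta\bar\rho)-(1-c)\varepsilon<0.$$
Hence every period has type $O$.

It follows that
$$0\le V_1\le-2\lambda\,\mathbb E\sum_{k\ge1}\delta^{k-1}v_2(a^k)^+.$$
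Thus $V_1=0$, and player 2's effective payoff is almost surely never positive. Since $V_2\ge0$, we get $V_2=0$. In $\Gamma_3$, player 3 can guarantee his highest payoff $0$, so $V_3=0$. ∎

### 4.4 Cooperation

**Proposition 2.** *If $\lambda T\le g$, then each game has a PPE with public randomization in which $\lambda V_2\ge1-1/(2\delta^2)$. If in addition $\theta=0$, public randomization is not needed.*

*Proof.* Let $X=1+g/\lambda-T$, so that $X\ge1$. For $j=0,\dots,n$, set
$$x_j=X-j\varepsilon,\qquad z_j=2-2\lambda\delta^j.$$

We first check that $x_j\in[0,2]$. From $\lambda\le\log(1/\delta)\le\lambda/\delta$ we get
$$\frac{\delta\log2}{\lambda}\le\nu\le\frac{\log2}{\lambda}.$$
So $n\varepsilon\le(\log2)/\delta<1$, which gives $x_j>0$. By (1) and convexity, $\delta^T\le1/2$, so $T\ge\nu$. Hence $X\le1+g/\lambda-\nu\le1+\frac12\log2<2$.

Play begins with $n-1$ periods of $(G,Q)$. It then enters the following cycle at position $0$.

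- At position $0$, the players match at $R$. The next position is $n-1$ with probability $1-\theta$ and $n$ with probability $\theta$.
- At a position $j\ge1$, they match at $W$, and player 1 mixes so that $\alpha$ has mean $x_j$. The next position is $j-1$, whichever $\alpha$ is realized.

In $\Gamma_2$, both players always work. In $\Gamma_3$, player 3 names the current task, and he plays $Q$ during the gifts. After any observed deviation, everyone plays $Q$ forever. The strategies ignore the state.

The effective totals at position $j$ are $(z_j,x_j)$, because these numbers solve the payoff recursion. Indeed, for $j\ge1$,
$$z_j=2\lambda+\delta z_{j-1},\qquad x_j=\lambda(x_j-1)+\delta x_{j-1}.$$
For $j=0$, (1) and the definition of $X$ give
$$z_0=2\delta=\lambda+\delta\left(2-\frac\lambda\delta\right),\qquad X=g+\delta\big(X-(T-1)\varepsilon\big).$$

Now consider one-shot deviations in the cycle. Shirking at the prescribed task changes neither the shirker's payoff nor the public history. Player 1 is indifferent between $W_0$ and $W_2$. An observed deviation gives player 1 at most $2\delta\le z_j$. It gives player 2 at most $1\le X$ at position $0$, and at most $x_j$ at a position $j\ge1$. Player 3 always receives his highest payoff.

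During the gifts, every deviation yields at most $0$, and player 2's total is positive. With $k\le n-1$ gifts remaining, player 1's total is
$$-2(1-\delta^k)+2\delta^{k+1}=2\delta^k(1+\delta)-2.$$
This is nonnegative because $\delta^k\ge1/(2\delta)\ge1/(1+\delta)$.

The profile is therefore a PPE. Finally, $\lambda V_2\ge1-\delta^{n-1}>1-1/(2\delta^2)$. ∎

### 4.5 Proof of Theorem 1

Let $\eta=\log(1/\delta)$. Equation (1) says that $1-\theta\lambda=\delta^\beta$. Hence, uniformly in $\beta\in[0,1)$,
$$\theta=\frac{1-e^{-\beta\eta}}{1-e^{-\eta}}=\beta+\frac{\beta(1-\beta)}2\,\eta+O(\eta^2).$$
On the other hand,
$$\frac g\lambda=\frac{\log2}{2}\coth\frac\eta2=\nu+\frac{\log 2}{12}\,\eta+O(\eta^3).$$
Since $T=\nu-\beta+\theta$, we obtain
$$T-\frac g\lambda=\frac{\eta}{12}\Big(6\beta(1-\beta)-\log2\Big)+O(\eta^2).$$

If $\beta\in[\frac14,\frac34]$, then $6\beta(1-\beta)\ge9/8>\log2$. So $\lambda T>g$ for $\delta$ near one, and (i) follows from Proposition 1 and Lemma 1.

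If $\beta\in[0,\frac1{10}]$, then $6\beta(1-\beta)\le0.54<\log2$. So $\lambda T<g$ for $\delta$ near one. Also, $\beta=0$ implies $\theta=0$. Thus (ii) follows from Proposition 2 and Lemma 1.

To see that the sets diverge, compare the sequences $\delta=2^{-1/k}$ and $\delta=2^{-1/(k+1/2)}$. ∎

## 5. Uncomputability of the Limit

One might still hope for an algorithm that finds the limit whenever it exists. Our second main result rules this out.

A *two-counter machine* is a finite list of instructions acting on two nonnegative integer counters. Each instruction does one of three things:

- it increments a counter and jumps;
- it tests a counter for zero, decrements it if it is positive, and jumps according to the result;
- it halts.

It is undecidable whether a given machine halts when started at its first instruction with both counters at zero (Minsky, 1967).

**Theorem 2.** *From any two-counter machine one can compute a stochastic game with rational data, seven players, sixteen states, positive transitions and perfect monitoring that has the following property. For every $s$, the sets $E^\delta(s)$, $E^\delta_{PR}(s)$ and $E^\delta_{NE}(s)$ converge to a common limit. This limit is $\{0\}^7$ if the machine halts, and $\{0\}^6\times[0,\frac12]$ if it does not.*

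*Proof.* See Appendix A.2. ∎

It follows that no algorithm approximates the limit to within Hausdorff distance $1/5$, even on games for which the limit is known to exist.

Let us outline the construction. A configuration of the machine is coded by a point $p\in\mathbb R^2$. Four players hold promises that sum to a constant, and three of these promises equal $p_1$, $p_2$ and $|p|^2$. Two other players mix, and the first four players' temptations force both mixtures to have mean $p$. The stage payoffs then determine the first two moments of the next point. We choose the payoffs so that its variance is zero, and hence lotteries cannot disturb the computation. The seventh player is paid only before the computation starts, and it can start only if it never halts.

## 6. Action-Independent Transitions

In our examples, actions have an arbitrarily small influence on the next state. With public randomization, some influence is necessary for divergence.

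**Proposition 3.** *Suppose that the distribution of the next state does not depend on actions and defines an irreducible chain. Then $E^\delta_{PR}(s)$ converges as $\delta\to1$, and the limit does not depend on $s$.*

*Proof.* See Appendix A.3. ∎

The proof adapts the random-restart argument for the monotonicity of repeated-game payoffs in $\delta$, a property due to Abreu, Pearce and Stacchetti (1990). With exogenous states, a restart does not disturb incentives. In the games of Section 4 it would, because today's action affects the shock borne after the restart.

## 7. Conclusion

We have shown that irreducibility alone guarantees neither the existence nor the computability of the limit equilibrium payoff set. The theorem of FLT therefore does not extend to irreducible stochastic games, and the full-dimensionality condition of HSTV cannot be dropped. One-period lags in payoffs are enough to cause both failures.

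Our examples depend on exact payoff values, and we do not know whether convergence holds for generic payoffs under an arbitrary fixed monitoring structure. We also leave open the case of two players with perfect monitoring.

## Appendix: Omitted Proofs

### A.1 Proof of Lemma 2

**Types in $\Gamma_2$.** A period has type $R$ or $W$ if the players match at that task and both work. Otherwise it has type $O$.

Consider the deviation in which player $i$ shirks whenever he is supposed to work, and otherwise behaves as if he had worked. It does not change the distribution of the public history, the messages or the opponent's actions. It gains $1/2$ in each period of type $O$ in which he would have worked, and it changes none of his other payoffs. Hence, almost surely, nobody works in a period of type $O$. Each player can therefore infer the current type from his own intended action, and so he knows the current node when he moves.

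**Types in $\Gamma_3$.** Player 3 can guarantee his highest payoff, so he almost surely never receives $-1$. Actions are independent given the history, which includes the current lottery. Thus, if player 3 names a task with positive probability, the others match at that task with probability one. Let that task be the type of the period. If player 3 plays $Q$ with probability one, let the type be $O$. Again, each player knows the current node when he moves.

**Type $O$.** In both games, one of three cases occurs almost surely.

1. Player 1 plays $Q$. Then $v_1=0$ and $v_2\le0$.
2. The profile is $(G,Q)$. Then $(v_1,v_2)=(-2\lambda,1)$.
3. Neither of the above holds. If player 2 plays $Q$, player 1's table entry is $-1$. Otherwise his entry is at most $2$ and he loses $3$. Allowing for the gain from shirking, we have $v_1\le-1/2$ and $v_2\le2$.

Since $\lambda\le1/8$, each case gives $v_1\le-2\lambda v_2^+$ and $v_2^+\le2$. At every node, the recursion for $z$ can be written as
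$$\rho=2-\frac{\mathbb E[v_1\mid h]}{\lambda}+\delta\bar\rho. \tag{8}$$
Together with $x=\mathbb E[v_2\mid h]+\delta\bar x$, this proves (O).

**Types $R$ and $W$.** Player 1's table entry is $b\lambda$, where $b=1$ for $R$ and $b=2$ for $W$. Let $\ell\ge0$ be his expected loss from player 3 playing $Q$ in the current period, with $\ell=0$ in $\Gamma_2$. Then (8) gives $\rho\ge2-b+\delta\bar\rho$.

Player 1 can deviate at this node to $D$ and then play $Q$ forever, which yields $2\delta-\ell$. Therefore
$$b\lambda-\ell+\delta(2-\lambda\bar\rho)\ge2\delta-\ell,$$
that is, $\delta\bar\rho\le b$.

Player 2 can deviate at this node to $Q$ forever. For type $R$, this gives $1\le x=g+\delta\bar x$. For type $W$, let $\hat\alpha=\mathbb E[\alpha\mid h]\ge0$. Then $x\ge\hat\alpha$, and
$$x=\lambda(\hat\alpha-1)+\delta\bar x\le\lambda(x-1)+\delta\bar x.$$
This rearranges to $x\le\bar x-\varepsilon$.

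Finally, $v_1\le2\lambda$ almost surely in every period. So $z\le2$ and $\rho\ge0$. ∎

### A.2 Proof of Theorem 2

Assume $\delta>1/2$.

**Coding.** Code the configuration with instruction $j\ge1$ and counters $(c_1,c_2)$ by the point
$$p=\left(2j+2^{-c_1},\,2^{-c_2}\right).$$
The initial configuration has code $p^0=(3,1)$.

To each instruction $j$ we attach *boxes* inside the square $[2j,2j+1]\times[0,1]$.

- An increment has one box, the whole square.
- A test has two boxes: the side on which the relevant coordinate ($p_1-2j$ or $p_2$) equals $1$, and the half on which it is at most $1/2$.
- A halting instruction has no box.

On each box $m$, one step of the machine acts on codes as a rational affine map $F_m$. This map halves, doubles or preserves the relevant coordinate, and it translates $p_1$ to the next instruction. A code lies in some box exactly when its instruction is not a halt.

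Add a *start box* consisting of the single point $p^*=(3,2)$. All boxes are pairwise disjoint. Label the corners of each box by $1,\dots,4$, with repetitions if the box is degenerate.

For $p,p'\in\mathbb R^2$, define
$$P(p,p')=\big(p_1,\ p_2,\ p\cdot p',\ B-p_1-p_2-p\cdot p'\big),\qquad P(p)=P(p,p).$$
Here $B$ is an integer large enough that $P(p,p')\ge0$ whenever $p$ and $p'$ lie in a common box. Put
$$Z_m(p,p')=\begin{cases}\delta P(F_mp,F_mp')&\text{if $m$ is a box of the machine,}\\ (2\delta-1)P(p^*)+\lambda P(p^0)&\text{if $m$ is the start box.}\end{cases}$$
Both $P$ and $Z_m$ are affine in each of $p$ and $p'$. Their coordinates sum to $B$ and $\delta B$, respectively.

**The game.** Players 1 to 4, the *creditors*, choose $A$ (accept), $D$ or $D'$. Players 5 and 6 choose either $Q$, or a box together with a corner label. Player 7 has one action. A profile is *coordinated* if players 5 and 6 name the same box and all creditors accept. The effective payoffs are as follows.

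- Suppose that players 5 and 6 name the same box $m$, with corners $p$ and $p'$, and that all creditors other than $i$ accept. Then creditor $i$ receives the $i$th coordinate of $P(p,p')-Z_m(p,p')$ from $A$, of $P(p,p')$ from $D$, and of $P(p',p)$ from $D'$. In all other cases he receives $0$.
- Each of players 5 and 6 receives $0$ if he plays $Q$ or the profile is coordinated, and $-1$ otherwise.
- Player 7 receives $1$ if the profile is coordinated on the start box, and $0$ otherwise.

These payoffs are affine in $\lambda$ with rational coefficients, and only the creditors' payoffs involve $\lambda$. We implement them as in Section 3, with perfect monitoring, an integer $H$ and $S=\{0,1\}^4$. (If some creditor's $\varphi_i$ vanishes, Lemma 1 is unaffected by giving him a coordinate anyway.) Each creditor can guarantee $0$ by playing $D$. It is a subgame-perfect equilibrium for players 5 and 6 to play $Q$ forever while the creditors accept.

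**Equilibrium play follows the machine.** Fix a Nash equilibrium with public randomization. All statements below hold almost surely, and histories include the current lottery.

Players 5 and 6 never receive $-1$. Suppose that one of them names a box with positive probability. By independence, the other surely names that box and all creditors surely accept. By the same argument, the first player surely names it too. So each period is either *idle*, with both playing $Q$, or *active*, with play surely coordinated on one box.

Let $\omega\in\mathbb R^4$ be the creditors' expected effective totals from the current period on. Their current payoffs sum to $\lambda B$ in an active period and to $0$ in an idle one. Hence $\sum_i\omega_i\le B$, with equality only if all later periods are active.

In an active period with box $m$, let $p$ and $p'$ be the means of the corners chosen by players 5 and 6. A creditor can play $D$ or $D'$ now and $D$ afterwards. Therefore $\omega\ge P(p,p')$ and $\omega\ge P(p',p)$. Both vectors sum to $B$, so both inequalities are equalities. Thus $p=p'$, $\omega=P(p)$, and all later periods are active.

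Call $p$ the *position*. It lies in the box $m$. By the payoff recursion, the next position $\tilde p$ satisfies
$$\delta\,\mathbb E\,P(\tilde p)=Z_m(p,p), \tag{9}$$
where the expectation is conditional on the current history.

If $m$ is a box of the machine, (9) gives $\mathbb E\tilde p=F_mp$ and $\mathbb E|\tilde p|^2=|F_mp|^2$. Hence $\tilde p=F_mp$.

If $m$ is the start box, consider
$$\psi(p)=(p_1-3)^2+(p_2-1)(p_2-2).$$
This is an affine function of $P(p)$, and it vanishes at $p^*$ and $p^0$. So (9) gives $\mathbb E\psi(\tilde p)=0$. At every other point of every box, $\psi$ is positive. Hence $\tilde p\in\{p^*,p^0\}$. The second coordinate of (9) shows that $\tilde p=p^0$ with probability $\lambda/\delta$.

**Upper bounds.** The creditors' effective totals lie in $[0,B]$, and those of players 5 and 6 are zero. By Lemma 1, the payoffs $U_1,\dots,U_6$ tend to zero uniformly over equilibria.

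Suppose that the machine halts. From $p^*$, the position would move to $p^0$ with positive probability. It would then follow the computation to a halting code, which lies in no box. This is impossible, because all those periods are active. So the start box is never used, and $U_7=0$. This proves the theorem for halting machines.

Suppose that the machine does not halt. Once the position leaves $p^*$, it follows the computation and never returns. Player 7's total from the first visit to $p^*$ is therefore
$$\sum_{k\ge0}\delta^k\left(1-\frac\lambda\delta\right)^k=\frac1{2\lambda}.$$
Hence $0\le U_7\le1/2$.

**Construction of equilibria.** Suppose that the machine does not halt, and fix $k\ge0$. Play is idle for $k$ periods, whatever actions are observed, and then starts at position $p^*$. From then on, the creditors accept.

- At $p^*$, players 5 and 6 name the start box. Player 5 uses label $1$ with probability $\lambda/\delta$. The next position is $p^0$ if he does so, and $p^*$ otherwise.
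- At a code $p$ in box $m$, players 5 and 6 independently mix over the corners of $m$ with mean $p$. The next position is $F_mp$, whichever corners are realized.

After the idle periods, any profile that is not coordinated on the prescribed box leads to idle play forever.

These transitions satisfy (9), so the creditors' totals at position $p$ are $P(p)$. A deviation gives creditor $i$ the $i$th coordinate of $P(p)$ now and $0$ afterwards, so it is not profitable. In idle periods, a creditor's action does not affect his effective total. Players 5 and 6 always receive their highest payoff.

This is a subgame-perfect equilibrium without public randomization, and it gives $U_7=\delta^k/2$. As $\delta\to1$, these numbers become dense in $[0,\frac12]$. Together with the upper bounds, this completes the proof. ∎

### A.3 Proof of Proposition 3

Let $\pi$ be the invariant distribution. Define $\mathcal L^\delta=\sum_t\pi(t)E^\delta_{PR}(t)$, and let $\mathcal L$ be the closure of $\bigcup_\delta\mathcal L^\delta$.

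Fix $\delta$ and, for each state $t$, a PPE with payoff $\xi(t)\in E^\delta_{PR}(t)$. For $\delta'>\delta$, consider the following profile. Play begins with the chosen equilibrium of the initial state. At the start of each later period, with probability $1-\delta/\delta'$, it restarts with the chosen equilibrium of the current state.

A one-shot deviation does not affect expected payoffs after the next restart, because states and restart times are exogenous. A payoff $k$ periods ahead that precedes the restart has weight $(\delta')^k(\delta/\delta')^k=\delta^k$. So the profile is a PPE for $\delta'$. Its payoff from $s$ is
$$\frac{1-\delta'}{1-\delta}\left[\xi(s)+\Big(1-\frac{\delta}{\delta'}\Big)\sum_{k\ge1}(\delta')^k\,\mathbb E\,\xi(s^{k+1})\right].$$
As $\delta'\to1$, this tends to $\sum_t\pi(t)\xi(t)$. Hence the distance from any point of $\mathcal L$ to $E^{\delta'}_{PR}(s)$ tends to zero.

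Conversely, take $\xi\in E^\delta_{PR}(s)$. From any state $t$, let the players use stage-game Nash equilibria until the first visit to $s$, and then follow the equilibrium with payoff $\xi$. This is a PPE. Expected hitting times are bounded, so its payoff is within $C'(1-\delta)$ of $\xi$, for a constant $C'$ that depends only on the game. Thus $\xi$ is within $C'(1-\delta)$ of $\mathcal L$.

Since $\mathcal L$ is compact, the two statements imply that $E^\delta_{PR}(s)$ converges to $\mathcal L$. ∎

## References

Abreu, D., B. Brooks and Y. Sannikov (2020), "Algorithms for stochastic games with perfect monitoring." *Econometrica*, 88, 1661–1695.

Abreu, D., D. Pearce and E. Stacchetti (1990), "Toward a theory of discounted repeated games with imperfect monitoring." *Econometrica*, 58, 1041–1063.

Dutta, P. K. (1995), "A folk theorem for stochastic games." *Journal of Economic Theory*, 66, 1–32.

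Fudenberg, D. and D. K. Levine (1994), "Efficiency and observability with long-run and short-run players." *Journal of Economic Theory*, 62, 103–135.

Fudenberg, D., D. K. Levine and E. Maskin (1994), "The folk theorem with imperfect public information." *Econometrica*, 62, 997–1039.

Fudenberg, D., D. K. Levine and S. Takahashi (2007), "Perfect public equilibrium when players are patient." *Games and Economic Behavior*, 61, 27–49.

Fudenberg, D. and Y. Yamamoto (2011), "The folk theorem for irreducible stochastic games with imperfect public monitoring." *Journal of Economic Theory*, 146, 1664–1683.

Hörner, J., T. Sugaya, S. Takahashi and N. Vieille (2011), "Recursive methods in discounted stochastic games: An algorithm for $\delta\to1$ and a folk theorem." *Econometrica*, 79, 1277–1318.

Hörner, J., S. Takahashi and N. Vieille (2014), "On the limit perfect public equilibrium payoff set in repeated and stochastic games." *Games and Economic Behavior*, 85, 70–83.

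Koiran, P., M. Cosnard and M. Garzon (1994), "Computability with low-dimensional dynamical systems." *Theoretical Computer Science*, 132, 113–128.

Minsky, M. (1967), *Computation: Finite and Infinite Machines*. Prentice-Hall.

Ng, A. Y., D. Harada and S. Russell (1999), "Policy invariance under reward transformations: Theory and application to reward shaping." In *Proceedings of the Sixteenth International Conference on Machine Learning*, 278–287.

Renault, J. and B. Ziliotto (2020a), "Limit equilibrium payoffs in stochastic games." *Mathematics of Operations Research*, 45, 889–895.

Renault, J. and B. Ziliotto (2020b), "Hidden stochastic games and limit equilibrium payoffs." *Games and Economic Behavior*, 124, 122–139.

Thomas, J. and T. Worrall (1994), "Foreign direct investment and the risk of expropriation." *Review of Economic Studies*, 61, 81–108.

Ummels, M. and D. Wojtczak (2011), "The complexity of Nash equilibria in limit-average games." arXiv:1109.6220.
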